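# A short proof of the sharp bound on treedepth in terms of 2-treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodor, Illingworth and Mazur proved that a graph with 2-treedepth at most $k$ and no induced $t$-vertex path has treedepth less than $2\binom{r+k-1}{r}$, where $r=\lfloor (t-1)/2\rfloor$. We give a short, self-contained proof by passing to a chordal supergraph. The proof also removes the factor 2, which gives the exact bound that they conjectured.

## 1. Introduction

Graphs are finite and simple. A graph is *$P_t$-free* if it has no induced path on $t$ vertices. A *block* is a maximal connected subgraph that has no cut-vertex of its own.

The *treedepth* $\operatorname{td}$ and the *2-treedepth* $\operatorname{td}_2$ are $0$ for the null graph. Otherwise they are defined recursively.

- If $G$ is connected, then $\operatorname{td}(G)=1+\min_v \operatorname{td}(G-v)$. If not, $\operatorname{td}(G)$ is the maximum treedepth of a component of $G$.
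- If $G$ is a block, then $\operatorname{td}_2(G)=1+\min_v \operatorname{td}_2(G-v)$. If not, $\operatorname{td}_2(G)$ is the maximum 2-treedepth of a block of $G$.

The second parameter is due to Huynh, Joret, Micek, Seweryn and Wollan [6].

### Previous results

For integers $k\ge1$ and $t\ge2$, let $g(k,t)$ be the largest treedepth of a $P_t$-free graph with 2-treedepth at most $k$, and put $r=\lfloor (t-1)/2\rfloor$. An argument of Bonamy et al. [1], combined with a bound of Grohe et al. [4] on weak colouring numbers, gives $g(k,t)=O_t(k^{t-1})$; see [5, Section 2].

The best previous bounds are due to Hodor, Illingworth and Mazur [5, Theorems 1 and 2]:

$$
\binom{r+k-1}{r}\;\le\; g(k,t)\;<\;2\binom{r+k-1}{r}. \tag{1}
$$

The upper bound is their main theorem, and to our knowledge theirs is the only previous proof of it. They showed that the lower bound is exact for $t\le5$, and conjectured that it is always exact [5, Section 8].

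### What is new

We give a simpler proof of their main theorem, in the following stronger form.

**Theorem 1.** *Let $k\ge1$ and $t\ge2$ be integers, and let $r=\lfloor (t-1)/2\rfloor$. Every $P_t$-free graph $G$ with $\operatorname{td}_2(G)\le k$ satisfies*

$$
\operatorname{td}(G)\le\binom{r+k-1}{r}.
$$

Together with the lower bound in (1), this proves the conjecture. The proof of Theorem 1 uses no result of [5].

A graph is *chordal* if it has no induced cycle of length at least four. We write $\omega$ for the clique number. Theorem 1 is deduced from the following statement.

**Theorem 2.** *Let $r\ge0$ and $k\ge1$ be integers. Every $P_{2r+2}$-free chordal graph $H$ with $\omega(H)\le k$ satisfies $\operatorname{td}(H)\le\binom{r+k-1}{r}$.*

To prove it, we split $H$ into one part with shorter induced paths and one part with smaller cliques, and apply Pascal's identity.

We use only two textbook facts. First, treedepth does not increase on passing to a subgraph. Second, the blocks of a graph partition its edges and are glued at cut-vertices in the pattern of a forest, so every cycle and every clique lies in one block. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$.

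## 2. Reduction to chordal graphs

We follow the definition of 2-treedepth, and join each deleted vertex to the whole block from which it is deleted.

**Lemma 3.** *Every graph $G$ is a spanning subgraph of a chordal graph $H$ with $\omega(H)\le\operatorname{td}_2(G)$ that has the following property. For every induced path of $H$, there is an induced path of $G$ that has the same ends and is at least as long.*

*Proof.* We use induction on $|V(G)|$. The null graph is trivial.

Suppose that $G$ is a block. Choose $v$ with $\operatorname{td}_2(G-v)=\operatorname{td}_2(G)-1$. Take the graph given by induction for $G-v$, and form $H$ by adding $v$ adjacent to all its vertices. Then $H$ is chordal and $\omega(H)\le \operatorname{td}_2(G)$. Induced paths of $H$ that avoid $v$ are handled by induction. An induced path containing $v$ has at most three vertices, so it is a shortest path between its ends in $H$. Since $G$ is a connected spanning subgraph of $H$, a shortest path between these ends in $G$ is as required.

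Suppose that $G$ has several blocks. Let $H$ be the union of the graphs $H_B$ given by induction for the blocks $B$ of $G$. Adding edges inside blocks does not change the block structure, so the graphs $H_B$ are the blocks of $H$. Hence $H$ is chordal and $\omega(H)\le\operatorname{td}_2(G)$. An induced path of $H$ is a concatenation of induced paths in distinct blocks $H_B$. Replace each piece by an induced path of $B$ that has the same ends and is at least as long. The result is an induced path of $G$, since a repeated vertex or a chord would give a cycle with edges in two different blocks. ∎

## 3. Chordal graphs

Call a set $D\subseteq V(H)$ *convex* if every induced path of $H$ with both ends in $D$ lies entirely in $D$.

**Lemma 4.** *If $D$ is convex in a graph $H$, then $\operatorname{td}(H)\le \operatorname{td}(H[D])+\operatorname{td}(H-D)$.*

*Proof.* We use induction on $|V(H)|$. Treating components separately, we may assume that $H$ is connected. We may also assume that $D\ne\emptyset$. Then $H[D]$ is connected, because shortest paths are induced. Choose $v\in D$ with $\operatorname{td}(H[D]-v)=\operatorname{td}(H[D])-1$. The set $D\setminus\{v\}$ is convex in $H-v$, so

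$$
\operatorname{td}(H)\le 1+\operatorname{td}(H-v)\le 1+\operatorname{td}(H[D]-v)+\operatorname{td}(H-D)=\operatorname{td}(H[D])+\operatorname{td}(H-D). \qquad ∎
$$

In a chordal graph, induced paths can be extended by a local rule:

> **(E)** If $v_1\dots v_m$ is an induced path with $m\ge2$, and $x\in N(v_1)\setminus N[v_2]$, then $xv_1\dots v_m$ is an induced path.

Indeed, $x$ is not on the path. If $x$ were adjacent to some $v_i$ with $i\ge3$, the least such $i$ would give an induced cycle $xv_1\dots v_ix$ of length at least four.

**Lemma 5.** *Let $H$ be a nonnull chordal graph, and let $D$ be inclusion-minimal among the convex sets that meet every maximal clique of $H$. If a longest induced path of $H[D]$ has $m\ge2$ vertices, then $H$ has an induced path on $m+2$ vertices.*

*Proof.* Let $v_1\dots v_m$ be a longest induced path of $H[D]$. Define a set of substitutes for $v_1$ by

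$$
C=\begin{cases}\{v_1\}&\text{if } m=2,\\ (D\cap N(v_2))\setminus N[v_3]&\text{if } m\ge3.\end{cases}
$$

Then $v_1\in C$ and $v_2\notin C$. For every $u\in C$, the path $uv_2\dots v_m$ is a longest induced path of $H[D]$; when $m\ge 3$ this follows from (E).

*Step 1: the set $D\setminus C$ is convex.* Suppose not. Since $D$ is convex, there is then an induced path $au_1\dots u_jb$ with $j\ge1$, all $u_i\in C$, and $a,b\in D\setminus C$. In particular, $m\ge3$.

We have $a\in N[v_2]$, since otherwise (E) gives the longer induced path $au_1v_2\dots v_m$ in $H[D]$. So either $a=v_2$, or $a$ is a neighbour of $v_2$ in $D\setminus C$. In both cases $a\in N[v_3]$. Moreover $a\neq v_3$, since $u_1$ is adjacent to $a$ but not to $v_3$. Thus $a$ is adjacent to $v_3$, and by symmetry so is $b$. No $u_i$ lies in $N[v_3]$, so $v_3au_1\dots u_jbv_3$ is an induced cycle of length at least four, a contradiction.

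*Step 2: extending the path.* By Step 1 and the minimality of $D$, some maximal clique $Q$ of $H$ is disjoint from $D\setminus C$. Since $Q$ meets $D$, it contains a vertex of $C$. Substitute this vertex for $v_1$, so that now $v_1\in Q$. As $Q$ is maximal and $v_2\notin Q$, some $x\in Q$ is not adjacent to $v_2$. Hence

$$x\in N(v_1)\setminus N[v_2].$$

Apply the same argument to the reverse of the resulting path. This replaces at most the vertex $v_m$, and replaces nothing if $m=2$, so $v_1$ and $v_2$ are unaffected. We obtain a vertex

$$y\in N(v_m)\setminus N[v_{m-1}].$$

By two applications of (E), the path $xv_1\dots v_my$ is induced. ∎

**Proof of Theorem 2.** We use induction on $r+k$. If $H$ has no edges, then $\operatorname{td}(H)\le1$ and the bound holds. Otherwise $r\ge1$ and $k\ge2$.

Choose $D$ as in Lemma 5. This is possible because $V(H)$ is convex and meets every maximal clique. By Lemma 5, the graph $H[D]$ is $P_{2r}$-free. Since $D$ meets every maximal clique, $\omega(H-D)\le k-1$. We can therefore apply induction to $H[D]$ with parameters $(r-1,k)$, and to $H-D$ with parameters $(r,k-1)$. By Lemma 4,

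$$
\operatorname{td}(H)\le\operatorname{td}(H[D])+\operatorname{td}(H-D)\le\binom{r+k-2}{r-1}+\binom{r+k-2}{r}=\binom{r+k-1}{r}. \qquad ∎
$$

**Proof of Theorem 1.** Since $t\le 2r+2$, the graph $G$ is $P_{2r+2}$-free. By Lemma 3, it is a subgraph of a $P_{2r+2}$-free chordal graph $H$ with $\omega(H)\le k$. Theorem 2 gives $\operatorname{td}(G)\le\operatorname{td}(H)\le\binom{r+k-1}{r}$. ∎

## 4. Comparison and credits

The proof in [5, Section 4] strengthens the statement to an auxiliary parameter $\operatorname{td}(G,S)$ of a graph with a prescribed vertex set $S$. It establishes a splitting inequality for this parameter. It introduces *$S$-cores*, and shows that they pass to components and to vertex-deleted subgraphs, and that they preserve $\operatorname{td}(G,S)$. It then analyses the block forest of a minimal core to obtain the recurrence

$$f(k,t)=f(k,t-2)+f(k-1,t)+1,$$

which is solved in a further lemma.

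Our proof needs no auxiliary parameter and no cores, and Theorem 2 is its own induction hypothesis. Blocks appear only in Lemma 3. The term $+1$ above, which causes the factor 2, pays for deleting one more vertex from each block to lower the 2-treedepth. Here deleting $D$ already lowers the clique number, so the recurrence is Pascal's identity.

Several ideas are borrowed.

- The plan of recursing from $(k,t)$ to $(k,t-2)$ and $(k-1,t)$ comes from [5]. A similar binomial recursion appears in [4].
- Our convex sets are the *monophonically convex* sets, studied in chordal graphs by Farber and Jamison [3].
- Lemma 4 is a form of the standard gluing of treedepth decompositions along cliques.
- Lemma 5 was suggested by the theorem of Camby and Schaudt [2] that, for $t\ge4$, a minimum connected dominating set of a connected $P_t$-free graph induces either a $P_{t-2}$-free graph or $P_{t-2}$ itself. That theorem is not used in the proof.

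## References

[1] M. Bonamy, N. Bousquet, Mi. Pilipczuk, P. Rzążewski, S. Thomassé and B. Walczak. Degeneracy of $P_t$-free and $C_{\ge t}$-free graphs with no large complete bipartite subgraphs. *J. Combin. Theory Ser. B* 152 (2022). arXiv:2012.03686.

[2] E. Camby and O. Schaudt. A new characterization of $P_k$-free graphs. *Algorithmica* 75 (2016). arXiv:1402.7213.

[3] M. Farber and R. E. Jamison. Convexity in graphs and hypergraphs. *SIAM J. Algebraic Discrete Methods* 7 (1986).

[4] M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz and K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.* 32 (2018).

[5] J. Hodor, F. Illingworth and T. Mazur. Treedepth and 2-treedepth in graphs with no long induced paths. arXiv:2508.04445 (2025).

[6] T. Huynh, G. Joret, P. Micek, M. T. Seweryn and P. Wollan. Excluding a ladder. *Combinatorica* 42 (2022).
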